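\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{When Does the Adaptive Metropolis Algorithm Collapse?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Adaptive Metropolis (AM) algorithm proposes Gaussian increments with covariance proportional to the running covariance $S_n$ of its own output. Its convergence theory relies on a safeguard, such as an added term $\epsilon I$, that keeps the proposal from degenerating. Without a safeguard, stability has been known only in dimension one. This article shows that, in every dimension, the unmodified algorithm satisfies a strong law of large numbers and $S_n$ converges almost surely to the covariance of the target. The admissible targets include all log-concave densities, densities with enough moments whose logarithm is uniformly continuous or has a gradient of polynomial growth, and restrictions of these to convex sets. Some condition on the target is necessary. In every dimension $d\ge2$ there is a bounded density for which the smallest eigenvalue of $S_n$ has limit inferior zero almost surely. In dimension one there is a density with a Lipschitz logarithm for which the law of large numbers fails.
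\end{abstract}

\maketitle

\section{Introduction}

Adaptive Markov chain Monte Carlo methods tune their transition kernel while the simulation is running. Their prototype is the Adaptive Metropolis (AM) algorithm of Haario, Saksman and Tamminen \cite{hst}; a recent account of the theory is \cite{lv}. Given a target density $\pi$ on $\R^d$ and a scaling constant $\theta>0$, the algorithm repeats three steps.
\begin{enumerate}[(S1)]
\item Draw $Y_{n+1}$ from the Gaussian distribution $N(X_n,\theta^2S_n)$.
\item Move to $X_{n+1}=Y_{n+1}$ with probability $\min\{1,\pi(Y_{n+1})/\pi(X_n)\}$, and stay at $X_{n+1}=X_n$ otherwise.
\item Update the running mean $M_n$ and covariance $S_n$ with the point $X_{n+1}$.
\end{enumerate}
These steps contain a feedback loop. If $S_n$ is nearly singular, the chain hardly moves in some direction, and this may bring $S_n$ still closer to a singular matrix.

The usual remedy is to change the algorithm. With $S_n+\epsilon I$ in place of $S_n$ in (S1), a strong law of large numbers (SLLN) was proved in \cite{hst} for bounded, compactly supported targets, and in \cite{sv} for super-exponentially decaying targets with regular contours; see also \cite{fmp,atv}. Other results truncate the eigenvalues \cite{rr,af}, re-project the parameter \cite{am}, or mix a fixed component into the proposal \cite{rr2,vihola}. The recent criterion of \cite{chotard} takes the tightness of the state and of the parameter as a hypothesis.

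The closest earlier work is that of Vihola \cite{vihola}, who asked whether the algorithm can collapse when it is run without any such change. He proved that $\liminf_n S_n>0$ almost surely if $d=1$ and $\log\pi$ is uniformly continuous, and deduced a SLLN for the Laplace distribution. We know of no stability or ergodicity result for the unconstrained algorithm with a proper target in dimension $d\ge2$.

Section \ref{sec:main} gives such a result in every dimension. The proof starts from the observation that (S2) preserves $\pi$, whereas (S3) contracts Lebesgue measure on the parameter space by a deterministic factor. Over $n$ steps the contraction is only polynomial in $n$. The perturbed-operator method for concentration of Markov chains \cite{gillman,lezaud} can therefore be applied to the adaptive process itself, with no prior control of $S_n$ and no simultaneous drift condition. It shows that the chain samples $\pi$ correctly inside its current covariance ellipsoid. A geometric argument then shows that this ellipsoid cannot keep losing mass.

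One would like the algorithm to be valid for every bounded density. Section \ref{sec:counter} shows that this is false. The mechanism there is the rapid growth of $S_n$ on flat parts of the target, a phenomenon identified in \cite{vihola}.

\section{The Algorithm and Its Moment Matrix}
\label{sec:algorithm}

Let $\mathcal C^d$ be the set of positive definite $d\times d$ matrices. For $s\in\mathcal C^d$, let $q_s$ be the density of $N(0,\theta^2s)$. With $\alpha(x,y):=\min\{1,\pi(y)/\pi(x)\}$, the Metropolis kernel is
\begin{equation}\label{eq:kernel}
P_s\phi(x):=\phi(x)+\int q_s(y-x)\,\alpha(x,y)\,[\phi(y)-\phi(x)]\,\ud y .
\end{equation}
The parameter $\gamma=(m,s)$ ranges over $\R^d\times\mathcal C^d$. This is an open subset of $\R^D$, where $D:=d(d+3)/2\le2d^2$, and we use the norm $|\gamma|^2:=|m|^2+\tr(s^2)$. Define
\[
T_{n,x}(m,s):=\Big(\big(1-\tfrac1n\big)m+\tfrac1n x,\ \big(1-\tfrac1n\big)s+\tfrac1n(x-m)(x-m)^T\Big).
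\]
For $n\ge2$ this map is injective, with the constant Jacobian determinant $(1-1/n)^D$. The process starts from a point $X_1=x_1$ with $\pi(x_1)>0$ and from an arbitrary $\Gamma_1=(m_1,s_1)$. It evolves by
\[
X_{n+1}\sim P_{S_n}(X_n,\,\cdot\,),\qquad \Gamma_{n+1}=(M_{n+1},S_{n+1}):=T_{n+1,X_{n+1}}(\Gamma_n).
\]
This is the unconstrained algorithm of \cite{vihola} with Gaussian proposals and the original weights $1/n$. Its natural filtration is denoted by $(\mathcal F_n)$.

Write $\hat x:=(1,x)\in\R^{d+1}$, and set
\[
\Lambda(\gamma):=\begin{pmatrix}1&m^T\\ m&s+mm^T\end{pmatrix},\qquad
\Lambda_n:=\Lambda(\Gamma_n),\qquad
E(\Lambda,t):=\{x:\hat x^T\Lambda^{-1}\hat x\le t\}.
\]
Then $\det\Lambda(\gamma)=\det s$ and $\hat x^T\Lambda(\gamma)^{-1}\hat x=1+(x-m)^Ts^{-1}(x-m)$. In the order of symmetric matrices, $\Lambda\le c\Lambda'$ implies $E(\Lambda,t)\subset E(\Lambda',ct)$. A direct computation gives
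\begin{equation}\label{eq:rec}
n\Lambda_n=(n-1)\Lambda_{n-1}+\hat X_n\hat X_n^T+\tfrac1n(\hat X_n-\hat M_{n-1})(\hat X_n-\hat M_{n-1})^T .
\end{equation}
In particular $n\Lambda_n$ is non-decreasing, and
\begin{equation}\label{eq:sandwich}
\Sigma_n\le n\Lambda_n\le4\Sigma_n,\qquad\text{where}\quad\Sigma_n:=\Lambda_1+\sum_{k=2}^n\hat X_k\hat X_k^T .
\end{equation}
For the upper bound, note that $\hat M_{k-1}\hat M_{k-1}^T\le\Sigma_n/(k-1)$ for $2\le k\le n$ by the Cauchy--Schwarz inequality. The last term of \eqref{eq:rec} at time $k$ is therefore at most $\hat X_k\hat X_k^T+2\Sigma_n/(k(k-1))$.

We write $\pi$ also for the measure $\pi(x)\ud x$, and $\|\cdot\|_r$ for the norm of $L^r(\pi)$. Operator norms are taken on $L^2(\pi)$, and $|A|$ is the Lebesgue measure of $A$. Positive constants $c$ and $C$ may change from line to line. In almost sure statements they may depend on the sample path, but never on the time index. A property of the process holds \emph{for large $j$} if, almost surely, it holds for all but finitely many $j$.

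\section{The Unconstrained AM Algorithm in Arbitrary Dimension}
\label{sec:main}

\subsection{Overview of the Results}

Let $m_\pi$ and $s_\pi$ be the mean and covariance of $\pi$, and put
\[
p_0:=2\cdot10^4\,d^3(1+\theta^{-2}).
\]

\begin{theorem}\label{thm:simple}
Let $d\ge1$ and $\theta>0$, and suppose that one of the following holds.
\begin{enumerate}[(i)]
\item The density $\pi$ is log-concave.
\item The density $\pi$ is positive and continuously differentiable, $|\nabla\log\pi(x)|\le C(1+|x|)^a$ for some $a\ge0$, and $\int|x|^{(a+1)p_0}\pi(x)\ud x<\infty$.
\item The function $\log\pi$ is uniformly continuous and $\int|x|^{p_0}\pi(x)\ud x<\infty$.
\end{enumerate}
Then $M_n\to m_\pi$ and $S_n\to s_\pi$ almost surely, and for every $f\in L^3(\pi)$
\begin{equation}\label{eq:slln}
\frac1n\sum_{k=1}^nf(X_k)\to\int f(x)\pi(x)\ud x\qquad\text{almost surely.}
\end{equation}
If all moments of $\pi$ are finite, then \eqref{eq:slln} holds for every $f\in L^r(\pi)$, $r>2$. These conclusions persist if $\pi$ is multiplied by the indicator of a convex Borel set and by a measurable function bounded away from zero and infinity, and then normalised.
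\end{theorem}

The common feature of these targets is the following condition.

\begin{assumption}\label{a:regular}
There are an exponent $p\ge p_0$ and an increasing family $(K_R)_{R\ge R_0}$ of convex Borel sets $K_R\subset\{x:|x|\le R,\ \pi(x)>0\}$ such that $x_1\in\bigcup_RK_R$, $\sup_RR^p\pi(K_R^c)<\infty$, and
\begin{equation}\label{eq:segment}
\pi\big((1-t)x+ty\big)\ge\pi(x)/R\qquad\text{for all }x,y\in K_R\text{ and }0\le t\le1/R.
\end{equation}
\end{assumption}

We may and do take $R_0\ge2$ so large that $K_{R_0}$ has an interior point.

\begin{proof}[Proof of Theorem \ref{thm:simple}]
By Theorem \ref{thm:convergence} in Section \ref{sec:convergence}, it is enough to verify Assumption \ref{a:regular}, with $p$ arbitrarily large when all moments are finite.

A log-concave density is bounded and has exponential tails. In case (i), the sets $K_R:=\{|x|\le R,\ \pi(x)\ge e^{-R}\}$ therefore have exponentially small complements. The left side of \eqref{eq:segment} is at least $\pi(x)(e^{-R}/\sup\pi)^{1/R}$, which suffices when $R$ is large.

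In cases (ii) and (iii), take $K_R:=\{|x|\le R^{1/(a+1)}\}$, with $a=0$ in case (iii). Then $\log\pi$ changes by at most a constant between the two points in \eqref{eq:segment}, and Markov's inequality bounds $\pi(K_R^c)$.

For the restriction to a convex set $K$, use $K_R\cap K$. For a factor with values in $[1/c,c]$, use $K_{R/c^2}$.
\end{proof}

\begin{remark}
No shape condition is imposed in (ii) or (iii), so the target may have many modes or curved ridges. The theorem also covers any density that is bounded above and below on a bounded convex set and vanishes outside it. For light-tailed targets, the functions $|f|\le C\pi^{-\beta}$, $\beta<1/2$, considered in \cite{sv,vihola} belong to $L^r(\pi)$ for some $r>2$.
\end{remark}

The hypotheses on the target cannot simply be omitted.

\begin{theorem}\label{thm:counter-simple}
The following hold for every $\theta>0$ and all initial values.
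\begin{enumerate}[(i)]
\item For each $d\ge2$ there is a bounded probability density on $\R^d$ for which $\liminf_n\lambda_{\min}(S_n)=0$ almost surely.
\item There is a probability density on $\R$ with Lipschitz $\log\pi$ for which, almost surely, $\liminf_nn^{-1}\#\{k\le n:|X_k|\le R\}=0$ for every $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both claims follow from Theorem \ref{thm:counter}, as shown at the end of Section \ref{sec:counter}.
\end{proof}

\begin{remark}
The exponent $p_0$ has not been optimised. The stability theorem of \cite{vihola} for $d=1$ needs no moments and allows more general weights and proposals, so it is not contained in Theorem \ref{thm:simple}. The targets of \cite{sv} are covered here only under an additional condition, such as log-concavity or the gradient bound in (ii). We do not decide whether collapse is possible for a bounded density with bounded support, or for a uniformly continuous $\log\pi$ with heavy tails when $d\ge2$.
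\end{remark}

\subsection{General Target: Occupation Times}

This subsection needs only a weak condition, which prevents the chain from being trapped at a single point.

\begin{assumption}\label{a:cone}
There is a Borel set $\mathsf X\subset\{\pi>0\}$ with $x_1\in\mathsf X$ and $\pi(\mathsf X)=1$, each point of which is the vertex of a truncated open cone on which $\pi$ is bounded away from zero.
\end{assumption}

Assumption \ref{a:regular} implies this with $\mathsf X=\bigcup_RK_R$, because $\pi\ge\pi(x)/R$ on the convex set $x+R^{-1}(K_R-x)$. The next lemma is proved in Appendix \ref{app:density}.

\begin{lemma}\label{lem:density}
Under Assumption \ref{a:cone}, the points $X_2,X_3,\ldots$ almost surely belong to $\mathsf X$ and are not contained in a hyperplane. Moreover, there are times $n_0$ and events $\Omega_0\in\mathcal F_{n_0}$, of probability arbitrarily close to one, such that $\Gamma_{n_0}$ is bounded on $\Omega_0$ and the measure $\P(\Omega_0,\,(X_{n_0},\Gamma_{n_0})\in\cdot\,)$ has a bounded density with respect to $\pi(\ud x)\ud\gamma$.
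\end{lemma}

It is thus enough to prove an almost sure statement on each such $\Omega_0$.

\begin{lemma}\label{lem:fk}
Let $n_0$ and $\Omega_0$ be as in Lemma \ref{lem:density}. There is a constant $C$ such that, for all $n\ge n_0$, all bounded measurable $g_k$ and all measurable $\phi\ge0$,
\[
\E\Big[\one_{\Omega_0}\,e^{\sum_{k=n_0}^{n-1}g_k(X_k,\Gamma_k)}\phi(X_n,\Gamma_n)\Big]
\le Cn^{D/2}\|\phi\|_{L^2(\pi(\ud x)\ud\gamma)}\prod_{k=n_0}^{n-1}a_k,
\]
where $a_k:=\sup_\gamma\|e^{g_k(\cdot,\gamma)}P_s\|$.
\end{lemma}
\begin{proof}
Let $Q_k\phi(x,\gamma):=e^{g_k(x,\gamma)}\int P_s(x,\ud y)\,\phi(y,T_{k+1,y}\gamma)$. For fixed $\gamma$,
\[
\|Q_k\phi(\cdot,\gamma)\|_2^2\le a_k^2\int\phi(y,T_{k+1,y}\gamma)^2\,\pi(\ud y).
\]
Integrate over $\gamma$, and change variables for each fixed $y$. This shows that $Q_k$ has norm at most $a_k((k+1)/k)^{D/2}$ on $L^2(\pi(\ud x)\ud\gamma)$. The expectation in the lemma is the integral of $Q_{n_0}\cdots Q_{n-1}\phi$ against a square integrable density, so the Cauchy--Schwarz inequality gives the claim.
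\end{proof}

Each $P_s$ is a contraction of $L^2(\pi)$. Taking $g_k=0$ and $\phi(x,\gamma)=\one\{|\gamma|\le b\}P_s(x,A)$, we obtain for $n\ge n_0$
\begin{equation}\label{eq:apriori}
\P\big(\Omega_0,\ |\Gamma_n|\le b,\ X_{n+1}\in A\big)\le C(nb)^{D/2}\pi(A)^{1/2}.
\end{equation}

A set $G$ is \emph{$\delta$-small} for $P_s$ if there is a probability measure $\nu$ with $P_s(x,\cdot)\ge\delta\nu$ for all $x\in G$. A \emph{test} consists of a number $\delta\in(0,1]$, an interval $I$ of integers, and measurable functions $f_k(x,\gamma)$, $k\in I$. For each $k$ and $\gamma$, the function $f_k(\cdot,\gamma)$ must be bounded by one in absolute value, have $\pi$-integral zero, and vanish outside some $\delta$-small set for $P_s$.

\begin{theorem}\label{thm:occupation}
Suppose Assumption \ref{a:cone} holds, and let $c_0>0$. For each $n$, let $\mathcal T_n$ be a deterministic family of at most $n^{c_0}$ tests with $I\subset\{1,\ldots,n\}$. Then, for large $n$ such that $|\Gamma_{n+1}|\le n^{c_0}$, every test in $\mathcal T_n$ satisfies
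\[
\Big|\sum_{k\in I}f_k(X_k,\Gamma_k)\Big|\le\Big(\frac{\#I}{\delta}\Big)^{1/2}(\log n)^2 .
\]
\end{theorem}
\begin{proof}
Fix $k$ and $\gamma$, write $f=f_k(\cdot,\gamma)$, and let $G$ and $\nu$ be the corresponding small set and measure. We first show that
\begin{equation}\label{eq:opnorm}
\|e^{\lambda f}P_s\|\le e^{6\lambda^2/\delta}\qquad\text{for }0\le\lambda\le\delta/4.
\end{equation}
Let $\phi$ be bounded with $\|\phi\|_2=1$, and put $\psi:=P_s\phi$, $v:=\nu(\phi)$ and $\Delta:=1-\|\psi\|_2^2$. By invariance of $\pi$, and then by smallness and Jensen's inequality,
\[
\Delta=\iint\big(\phi(y)-\psi(x)\big)^2P_s(x,\ud y)\pi(\ud x)\ge\delta\int_G(\psi-v)^2\ud\pi .
\]
Since $\pi(f)=0$ and $\psi^2-v^2=2\psi(\psi-v)-(\psi-v)^2$, it follows that $\pi(f\psi^2)\le2(\Delta/\delta)^{1/2}+\Delta/\delta$. Using $e^u\le1+u+u^2$ for $|u|\le1$, we get
\[
\|e^{\lambda f}\psi\|_2^2\le1-\frac\Delta2+4\lambda\Big(\frac\Delta\delta\Big)^{1/2}+4\lambda^2\le1+\frac{12\lambda^2}\delta,
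\]
which proves \eqref{eq:opnorm}.

The claim of the theorem is trivial if $\delta\,\#I<1$. Otherwise, put $\lambda:=\frac14(\delta/\#I)^{1/2}\le\delta/4$. Apply Lemma \ref{lem:fk} at time $n+1$, with $\phi=\one\{|\gamma|\le n^{c_0}\}$, with $g_k=\pm\lambda f_k$ for $k\in I$, and with $g_k=0$ for the other $k$. By \eqref{eq:opnorm}, the product of the $a_k$ is at most $e^{3/8}$. The terms with $k<n_0$ contribute at most $n_0$ to the sum. By Markov's inequality, the probability that $\Omega_0$ occurs, $|\Gamma_{n+1}|\le n^{c_0}$ and a given test fails is at most $Cn^Ce^{-(\log n)^2/4}$. A union bound and the Borel--Cantelli lemma finish the proof.
\end{proof}

\subsection{Regular Target: Stability}

Assumption \ref{a:regular} is in force in this subsection and the next. Time is divided into the blocks $I_j:=\{2^j+1,\ldots,2^{j+1}\}$, and we write $\Lambda^{(j)}:=\Lambda_{2^j}$. Note that $\Lambda^{(j)}\le2\Lambda_k$ for $k\in I_j$. Define
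\[
\varepsilon:=\frac{\min\{1,\theta^2\}}{1000d},\qquad R_j:=2^{\varepsilon j},\qquad N_j:=\frac{\theta^2j}{40}.
\]
The part of the space that the chain can easily reach, and a measure of its mass, are
\[
G_j(\gamma):=K_{R_j}\cap E(\Lambda(\gamma),N_j),\qquad
\mu_j:=\pi\big(K_{R_j}\cap E(\Lambda^{(j)},N_j/2)\big).
\]
For $k\in I_j$, put $G_{j,k}:=G_j(\Gamma_k)$, so that $\pi(G_{j,k})\ge\mu_j$. Call $\gamma$ \emph{$j$-admissible} if $|G_j(\gamma)|\ge j^{-1}(\det s)^{1/2}$.

\begin{lemma}\label{lem:small}
We have $\sup_{K_R}\pi\le CR^{d+1}$, and the following hold for large $j$.
\begin{enumerate}[(a)]
\item $X_k\in K_{R_j}$ and $|\Gamma_k|\le CR_j^2$ for all $k\le2^{j+1}+1$.
\item $\Gamma_k$ is $j$-admissible for all $k\in I_j$, and $\mu_j>0$.
\item If $\gamma$ is $j$-admissible, then $G_j(\gamma)$ is $2^{-j/4}$-small for $P_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in K_R$, integrating \eqref{eq:segment} over $x+R^{-1}(K_R-x)$ gives $\pi(x)R^{-d-1}|K_R|\le1$. This is the first claim.

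(a) Let $\rho_n:=An^{\varepsilon/2}$, where $A$ is a large constant. On $\Omega_0$, if $X_k\in K_{\rho_k}$ for $n_0<k\le n$, then $|\Gamma_n|\le C\rho_n^2$, with $C$ independent of $A$. By \eqref{eq:apriori}, the probability that $\Omega_0$ occurs and the inclusion first fails at time $n+1$ is at most
\[
Cn^{D/2}\rho_n^{D-p/2}\le CA^{-1}n^{-2},
\]
because $p\ge2D+(2D+8)/\varepsilon$. Sum over $n$ and let $A\to\infty$. Since the first $n_0$ points belong to $\bigcup_RK_R$, (a) follows.

(b) Fix $k\in I_j$ and use the coordinates $z=S_k^{-1/2}(x-M_k)$. Let $z_2,\ldots,z_k$ be the images of $X_2,\ldots,X_k$. By \eqref{eq:sandwich}, $\sum_i(1+|z_i|^2)\le k(d+1)$. Hence one of these points, say $z_*$, has $|z_*|^2\le3d$, and the vectors $v_i:=z_i-z_*$ satisfy $\sum_i(1+|v_i|^2)\le Ck$.

The points of the chain span $\R^d$ affinely, so \eqref{eq:sandwich} also gives $k\Lambda_k\le C\sum_{i=2}^k\hat X_i\hat X_i^T$ for large $k$. Evaluating both quadratic forms at the affine function $u^T(z-z_*)$, where $|u|=1$, we obtain $\sum_i(u^Tv_i)^2\ge ck$.

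Let $K'$ be the intersection of the image of $K_{R_j}$ with the closed unit ball around $z_*$. By (a) and convexity, $K'$ contains $z_*$ and all the points $z_*+v_i(1+|v_i|^2)^{-1/2}$. If $w$ is its width in the direction $u$, then
\[
ck\le\sum_i(u^Tv_i)^2\le w^2\sum_i(1+|v_i|^2)\le Cw^2k .
\]
Thus $K'$ has width at least $c$ in every direction, and by John's ellipsoid theorem it contains a ball of radius $c/(2d)$. Consequently $|K_{R_j}\cap E(\Lambda_k,t_0)|\ge c(\det S_k)^{1/2}$, with $t_0$ depending only on $d$. As $N_j\to\infty$, this proves admissibility. The case $k=2^{j+1}$ gives $\mu_{j+1}>0$.

(c) Write $G=G_j(\gamma)$, and choose $x_*\in G$ with $\pi(x_*)\ge\frac12\sup_G\pi$. The set $B:=x_*+R_j^{-1}(G-x_*)$ lies in $G$. For $x\in G$ and $y\in B$, inequality \eqref{eq:segment} gives $\alpha(x,y)\ge1/(2R_j)$, and $q_s(y-x)\ge c(\det s)^{-1/2}e^{-2N_j/\theta^2}$. Taking $\nu$ uniform on $B$, we see that $G$ is small with the constant $cj^{-1}R_j^{-d-1}e^{-j/20}\ge2^{-j/4}$.
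\end{proof}

Lemma \ref{lem:small} allows us to use Theorem \ref{thm:occupation} with $n=2^{j+1}$. Given a measurable $h_k(x,\gamma)$ with $|h_k|\le1$, take $f_k=\frac12\one_{G}\,[h_k-\pi(h_k\mid G)]$ with $G=G_j(\gamma)$ if $\gamma$ is $j$-admissible, and $f_k=0$ otherwise. We find that, for large $j$,
\begin{equation}\label{eq:block}
\Big|\sum_{k\in I}\one_{G_{j,k}}(X_k)\Big[h_k(X_k,\Gamma_k)-\pi\big(h_k(\cdot,\Gamma_k)\mid G_{j,k}\big)\Big]\Big|\le2^{2j/3}.
\end{equation}
This holds simultaneously for all intervals $I\subset I_j$ and all $(h_k)$ in any deterministic family of size $2^{O(j)}$.

The time spent outside $G_{j,k}$ is controlled by the growth of the determinant. Put
\[
\Delta_j:=\log\det(2^{j+1}\Lambda^{(j+1)})-\log\det(2^j\Lambda^{(j)})\ge0,
\]
and call $j$ \emph{slow} if $\Delta_j\le N_j/4$.

\begin{lemma}\label{lem:mass}
Let $c_1:=9(d+1)$. For large slow $j$, at least half of the indices $k\in I_j$ satisfy $X_k\in G_{j,k}$, and
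\begin{equation}\label{eq:mass}
\pi\big(K_{R_j}\cap E(\Lambda^{(j+1)},t)\big)\ge\Big(1-\frac{c_1}t\Big)\mu_j\qquad\text{for all }1\le t\le j^2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:rec}, $(k-1)\Lambda_{k-1}\le k\Lambda_k-\hat X_k\hat X_k^T$, and hence
\[
\log\det(k\Lambda_k)-\log\det\big((k-1)\Lambda_{k-1}\big)\ge k^{-1}\hat X_k^T\Lambda_k^{-1}\hat X_k .
\]
So at most $2^{j+1}\Delta_j/N_j\le2^{j-1}$ indices $k\in I_j$ have $X_k\notin E(\Lambda_k,N_j)$. With Lemma \ref{lem:small}(a), this is the first claim.

The eigenvalues of $\Lambda^{(j+1)}$ lie between $c2^{-j}$ and $CR_j^2$. Rounding $\frac34t\Lambda^{(j+1)}$, we find a symmetric matrix $\Lambda'$ with entries in $4^{-j}\mathbb Z\cap[-2^j,2^j]$ such that $\frac t2\Lambda^{(j+1)}\le\Lambda'\le t\Lambda^{(j+1)}$. The set $F:=E(\Lambda',1)$ then satisfies
\[
E(\Lambda^{(j+1)},t/2)\subset F\subset E(\Lambda^{(j+1)},t).
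\]
There are only $2^{O(j)}$ possible sets $F$, so \eqref{eq:block} applies to $h_k=\one_{F^c}$.

By \eqref{eq:sandwich}, $\sum_{k\in I_j}\hat X_k^T(\Lambda^{(j+1)})^{-1}\hat X_k\le2^{j+1}(d+1)$. At most $2^{j+2}(d+1)/t$ indices $k\in I_j$ therefore have $X_k\notin F$, and \eqref{eq:block} yields
\[
\sum_{k\in I_j}\one_{G_{j,k}}(X_k)\,\pi(F^c\mid G_{j,k})\le\frac{2^{j+2}(d+1)}t+2^{2j/3}.
\]
At least $2^{j-1}$ of the indicators equal one, so $\pi(F^c\mid G_{j,k})\le c_1/t$ for some $k\in I_j$. Since $\pi(G_{j,k})\ge\mu_j$, this proves \eqref{eq:mass}.
\end{proof}

We can now rule out collapse.

\begin{theorem}\label{thm:stability}
Under Assumption \ref{a:regular}, every large $j$ is slow, and there is a deterministic $\kappa\in(0,1]$ such that $\Lambda_n\ge\kappa I$ and $S_n\ge\kappa I$ for large $n$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:small}(a) gives $\log\det\Lambda^{(j)}\le2d\log R_j+C$, and hence
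\begin{equation}\label{eq:budget}
\sum_{i<j}\Delta_i\le(d+2)j\qquad\text{for large }j .
\end{equation}

\emph{Step 1: every large $j$ is slow.} Since $N_j$ grows linearly, \eqref{eq:budget} shows that the gaps between large slow indices are bounded by a constant $J$. If $j<j'$ are consecutive large slow indices, then $\Lambda^{(j+1)}\le2^J\Lambda^{(j')}$, and so $E(\Lambda^{(j+1)},\sqrt j)\subset E(\Lambda^{(j')},N_{j'}/2)$. By \eqref{eq:mass}, $\mu_{j'}\ge(1-c_1/\sqrt j)\mu_j$. Thus $\mu_j\ge e^{-C\sqrt j}$ along the slow indices. On the other hand,
\[
\mu_j\le CR_j^{d+1}N_j^{d/2}(\det\Lambda^{(j)})^{1/2}.
\]
Hence $\log\det\Lambda^{(j)}\ge-2(d+1)\log R_j-o(j)$ for slow $j$. The bounded gaps and $\Lambda^{(j+1)}\ge\Lambda^{(j)}/2$ extend this to all $j$. It follows that $\Delta_j\le(4d+2)\varepsilon j\log2+o(j)$, which is at most $N_j/4$ for large $j$.

\emph{Step 2: the mass decays at most polynomially in $j$.} We may now use \eqref{eq:mass} with $t=N_{j+1}/2$ for every large $j$. This gives $\mu_{j+1}\ge(1-b/(j+1))\mu_j$ with $b:=720(d+1)/\theta^2$. Therefore $\mu_j\ge cj^{-b}$. Note that $p>5b$.

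\emph{Step 3: $\mu_j\ge1/2$ infinitely often.} By \eqref{eq:budget}, $\Delta_j\le d+3$ for infinitely many $j$. Fix a large such $j$. Then $\Lambda^{(j)}\le2\Lambda^{(j+1)}\le e^{d+3}\Lambda^{(j)}$. Put $\rho^2:=c_1e^{d+3}$ and $R:=j^{1/5}$. By \eqref{eq:mass} with $t=2c_1$, the set $K_{R_j}\cap E(\Lambda^{(j)},\rho^2)$ has mass at least $\mu_j/2$. By Step 2, $\pi(K_R^c)\le Cj^{-p/5}\le\mu_j/4$. Hence
\[
A:=K_R\cap E(\Lambda^{(j)},\rho^2)\qquad\text{satisfies}\qquad\pi(A)\ge\mu_j/4 .
\]
Write $(m,s)=\Gamma_{2^j}$ and $\|v\|^2:=v^Ts^{-1}v$. Suppose that some $y\in K_R$ lies outside $E(\Lambda^{(j)},N_j/2)$, so that $\|y-m\|\ge c\sqrt j$. For $1\le i\le i_*:=\lceil2^{d+3}R\rceil$, define
\[
t_i:=\frac{3\rho i}{\|y-m\|},\qquad A_i:=(1-t_i)A+t_iy .
\]
We have $t_i=O(j^{-3/10})$, so $t_i\le1/R$, and \eqref{eq:segment} gives $\pi(A_i)\ge2^{-d}R^{-1}\pi(A)$. The set $A_i$ lies within $\|\cdot\|$-distance $\rho$ of $m+t_i(y-m)$. These centres are $3\rho$ apart, so the $A_i$ are disjoint. They are contained in $K_R$ by convexity, and in $E(\Lambda^{(j)},N_j/2)$ because $i_*^2=O(j^{2/5})$. Thus
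\[
\mu_j\ge i_*2^{-d}R^{-1}\mu_j/4\ge2\mu_j,
\]
which is impossible. So $K_R\subset E(\Lambda^{(j)},N_j/2)$, and $\mu_j\ge\pi(K_R)\ge1/2$.

\emph{Step 4: the bound $\mu_j\ge1/2$ persists.} Hyperplanes are $\pi$-null. By compactness, there is an $h>0$ such that $\pi(|v^T\hat x|\le h)\le1/8$ for all unit vectors $v\in\R^{d+1}$. Suppose $j$ is large and $\mu_j\ge1/2$. By \eqref{eq:mass}, the set $E:=E(\Lambda^{(j+1)},2c_1)$ has mass at least $1/4$. Every $x\in E$ satisfies $\hat x\hat x^T\le2c_1\Lambda^{(j+1)}$, and therefore
\[
\Lambda^{(j+1)}\ge\frac1{2c_1}\int_E\hat x\hat x^T\pi(\ud x)\ge\frac{h^2}{16c_1}I .
\]
It follows that $E(\Lambda^{(j+1)},N_{j+1}/2)\supset K_{j^{1/4}}$, and so $\mu_{j+1}\ge1/2$. By Step 3 and induction, the displayed bound holds for all large $j$. Hence $\Lambda_n\ge\kappa I$ for large $n$, with $\kappa:=\min\{1,h^2/(32c_1)\}$. Finally, $u^TS_nu=v^T\Lambda_nv$ for $v=(-u^TM_n,u)$, which gives $S_n\ge\kappa I$.
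\end{proof}

In particular, for large $j$,
\begin{equation}\label{eq:contains}
K_{j^{1/4}}\subset G_{j,k}\qquad\text{for all }k\in I_j .
\end{equation}

\subsection{Regular Target: Convergence}
\label{sec:convergence}

It remains to control the excursions outside $G_{j,k}$. The polynomial loss in \eqref{eq:apriori} is too large for this purpose. The next lemma reduces it to a logarithmic loss. Its proof, in Appendix \ref{app:complex}, extends the parameter to complex values. Write $\lambda_n:=\tr\Lambda_n$.

\begin{lemma}\label{lem:complex}
There are deterministic constants $C$ and $j_0$ with the following property. Let $j\ge j_0$, $k\in I_{j-1}$ and $n\in I_j$, let $g\ge0$ be measurable, and let $\gamma=(m,s)$ satisfy $s\ge\kappa I$. Then
\[
u(x):=\E\big[g(X_n)\lambda_n^{-D-1}\mid X_k=x,\ \Gamma_k=\gamma\big]
\]
satisfies $\|u\|_2\le Cj^D\|g\|_2$.
\end{lemma}

\begin{lemma}\label{lem:moments}
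Let $g_j\ge0$ be measurable functions with $0<\|g_j\|_2<\infty$. Then, almost surely,
\[
2^{-j}\sum_{n\in I_j}g_j(X_n)=O\big(j^{2D+4}\|g_j\|_2\big).
\]
\end{lemma}
\begin{proof}
We may assume $\|g_j\|_2=1$. Put $Z_j:=\sum_{n\in I_j}g_j(X_n)\lambda_n^{-D-1}$. For $k\in I_{j-1}$, let
\[
B_k(\gamma):=\big\{x:\E[Z_j\mid X_k=x,\Gamma_k=\gamma]>2^jj^{D+1/2}\big\}.
\]
By Lemma \ref{lem:complex} and Chebyshev's inequality, $\pi(B_k(\gamma))\le C/j$ whenever $s\ge\kappa I$. Apply \eqref{eq:block} in the block $I_{j-1}$ to $h_k(x,\gamma)=\one_{B_k(\gamma)}(x)$. By \eqref{eq:contains}, only $O(2^j/j)$ indices $k\in I_{j-1}$ have $X_k\in G_{j-1,k}\cap B_k(\Gamma_k)$. At least half of all the indices have $X_k\in G_{j-1,k}$. So, for large $j$, some $k\in I_{j-1}$ has $X_k\notin B_k(\Gamma_k)$.

Apply the Markov property at the first such $k$, and then Markov's inequality. The probability that such a $k$ exists and $Z_j>2^jj^{D+2}$ is at most $j^{-3/2}$. By the Borel--Cantelli lemma,
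\begin{equation}\label{eq:weighted}
Z_j\le2^jj^{D+2}\qquad\text{for large }j .
\end{equation}

To remove the weight, use \eqref{eq:weighted} for a multiple of $g(x):=(1+|x|^2)^{2D+2}$, which is square integrable because $p>8D+8$. By \eqref{eq:sandwich} and Jensen's inequality,
\[
\lambda_n^{2D+2}\le\frac Cn\sum_{k\le n}g(X_k)\le C(\log n)^{D+2}\max_{k\le n}\lambda_k^{D+1}\qquad(n\ge2).
\]
The right side is non-decreasing in $n$, so $\max_{k\le n}\lambda_k^{D+1}\le C(\log n)^{D+2}$. Combined with \eqref{eq:weighted}, this is the claim.
\end{proof}

\begin{theorem}\label{thm:convergence}
Under Assumption \ref{a:regular}, $M_n\to m_\pi$ and $S_n\to s_\pi$ almost surely. The strong law \eqref{eq:slln} holds for every measurable $f:\R^d\to\R$ that belongs to $L^r(\pi)$ for some $r>2$ with $p(1-2/r)>64d^2$. The value $r=3$ always qualifies.
\end{theorem}
\begin{proof}
Let $H_j:=\{x\in K_{j^{1/4}}:|f(x)|\le2^{j/20}\}$ and $b_j:=\pi(f\mid H_j)$. Then $\pi(H_j^c)=O(j^{-p/4})$ and $b_j\to\pi(f)$.

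The function $2^{-1-j/20}(f-b_j)\one_{H_j}$ is bounded by one and has $\pi$-integral zero. By \eqref{eq:contains} and \eqref{eq:block},
\[
\sum_{k\in I}\big(f(X_k)-b_j\big)\one_{H_j}(X_k)=O(2^{j/20+2j/3})
\]
uniformly over the intervals $I\subset I_j$.

For the remainder, put $g_j:=(1+|f|)\one_{H_j^c}+2^{-j}$. H\"older's inequality gives $\|g_j\|_2=O(j^{-p(1-2/r)/8})$. This is $o(j^{-2D-4})$, since $16D+32\le64d^2$. By Lemma \ref{lem:moments}, $\sum_{k\in I_j}g_j(X_k)=o(2^j)$. Hence $\sum_{k\in I}(f(X_k)-\pi(f))=o(2^j)$ uniformly over the intervals $I\subset I_j$, and \eqref{eq:slln} follows.

The entries of $\hat x\hat x^T$ belong to $L^3(\pi)$. By Lemma \ref{lem:small}(a), the last terms in \eqref{eq:rec} up to time $n$ add up to $O(n^{2\varepsilon}\log n)=o(n)$. Thus $\Lambda_n\to\int\hat x\hat x^T\pi(\ud x)$, which gives the convergence of $M_n$ and $S_n$.
\end{proof}

\section{AM With a Heavy-Tailed Target}
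\label{sec:counter}

The target in this section has a sequence of long and light arms. Each arm in turn inflates the proposal so much that the chain leaves the bulk of the distribution and cannot find it again for a long time.

Write $x=(u,y)\in\R\times\R^{d-1}$, with $y$ absent if $d=1$, and let $U_m$ be the first coordinate of $X_m$. Put
\[
\beta:=0.999,\qquad n_1:=2,\qquad n_{k+1}:=2^{n_k^4},\qquad L_k:=n_k^{10}.
\]
Let $\chi(v):=e^{-\max\{v,0\}}$ if $d=1$, and $\chi(v):=\one\{v\le0\}$ if $d\ge2$. Define
\begin{equation}\label{eq:target}
\pi(u,y)\propto(1+|u|)^{-\beta}\sum_{k\ge1}2^{-k}k^{d-1}n_k^{-0.01}\,\chi(|u|-L_k)\,\one\{|y|_\infty\le1/k\}.
\end{equation}
The $k$th term has integral $O(2^{-k})$. So $\pi$ is a bounded probability density, and it satisfies Assumption \ref{a:cone} with $\mathsf X=\{\pi>0\}$. If $d=1$, then $\log\pi$ is Lipschitz.

\begin{theorem}\label{thm:counter}
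For the target \eqref{eq:target}, almost surely at least one of the following statements is false.
\begin{enumerate}[(a)]
\item $\inf_m\lambda_{\min}(S_m)>0$.
\item $\liminf_mm^{-1}\#\{i\le m:|U_i|\le R\}>0$ for some $R<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\sigma_m^2:=S_m^{11}+(M_m^1)^2$ and $Q_m:=m\sigma_m^2$. By \eqref{eq:rec},
\begin{equation}\label{eq:Q}
Q_m=Q_{m-1}+U_m^2+m^{-1}(U_m-M_{m-1}^1)^2 .
\end{equation}

Suppose that (a) and (b) hold. By \eqref{eq:sandwich}, $S_m^{11}\ge m^{-1}\sum_{i=2}^m(U_i-M_m^1)^2$, and so $\sigma_m^2\le CS_m^{11}$. The other diagonal entries of $S_m$ are bounded. For $v=(v_1,v')$, the number $(v^TS_mv)^{1/2}$ is therefore at least $c\sigma_m|v_1|-C|v'|$, and by (a) it is at least $c|v'|$. Hence, for some $c_*>0$ and all $m$,
\begin{equation}\label{eq:balanced}
\sigma_m\ge c_*,\qquad c_*\operatorname{diag}(\sigma_m^2,1,\ldots,1)\le S_m\le c_*^{-1}\operatorname{diag}(\sigma_m^2,1,\ldots,1).
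\end{equation}
Fix a deterministic $c_*$. It suffices to show that (b) fails almost surely on the event that \eqref{eq:balanced} holds for all $m$. The probability estimates below refer to the process stopped when \eqref{eq:balanced} first fails. We write $n=n_k$, and $o(1)$ refers to $k\to\infty$.

\emph{Step 1: preliminary bounds.} Put $\rho:=(\log n)^3$, so that $\rho\ge L_{k-1}+\log n$ for large $k$. There is a $w=n^{-0.01+o(1)}$ such that
\begin{equation}\label{eq:arm}
\begin{aligned}
\pi(u,y)&\ge w(1+|u|)^{-\beta}&&\text{if }|u|\le L_k\text{ and }|y|_\infty\le1/k,\\
\pi(u,y)&\le2w(1+|u|)^{-\beta}&&\text{if }|u|\ge\rho .
\end{aligned}
\end{equation}
On $\rho\le|u|\le L_k$, the marginal density of $u$ is within a constant factor of $wk^{1-d}|u|^{-\beta}$.

By \eqref{eq:kernel}, $\E[1/\pi(X_{m+1})\mid\mathcal F_m]\le2/\pi(X_m)$. Markov's inequality and the Borel--Cantelli lemma show that, for large $k$, $\pi(X_m)>e^{-n^3}$ for all $m\le n^2$. Consequently $|U_m|\le2L_k$ and $|\Gamma_m|\le n^{21}$ for these $m$.

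Let $\zeta:=10^{-3}/(D+2)$. As long as $|U_i|\le\rho$, we have $|\Gamma_i|\le C\rho^2$, and a proposal with $|u|>n$ has probability at most $1/n$. Also $\pi(\rho<|u|\le n)\le n^{-0.008}$. By \eqref{eq:apriori}, the probability that $\Omega_0$ occurs and the first exit from $\{|u|\le\rho\}$ takes place in $(n_0,n^\zeta]$ is at most $n^{-0.002}$. So, for large $k$, $|U_m|\le\rho$ for all $m\le n^\zeta$.

\emph{Step 2: comparing occupation times.} Consider a window of $W$ consecutive times in $[1,4n]$ during which $\sigma/4\le\sigma_m\le4\sigma$, where $\sigma$ is a power of two. Let $T(A)$ be the number of visits to $A$ in this window. Define the cells
\[
A_i:=\{x\in\mathsf X:i\sigma\le u<(i+1)\sigma\},\qquad i\in\mathbb Z .
\]
By \eqref{eq:balanced}, the proposal density is at least $c/\sigma$ on $\{|u|\le4\sigma,\ |y|_\infty\le2\}$. Let $A'$ be a cell in $\{|u|\le L_k\}$, and let $A\subset\mathsf X$ be such that $A\cup A'$ has diameter at most $4\sigma$ in $u$. Take $\nu$ uniform on $A'':=A'\cap\{|y|_\infty\le1/k\}$. Then $A\cup A'$ is $\delta$-small for any
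\[
\delta\le ck^{1-d}\inf_{A''}\pi\Big/\sup_{A\cup A'}\pi .
\]
We use Theorem \ref{thm:occupation} at time $4n$ with the functions
\[
\min\{\pi(A),\pi(A')\}\Big(\frac{\one_A}{\pi(A)}-\frac{\one_{A'}}{\pi(A')}\Big),
\]
set to zero for parameters that violate \eqref{eq:balanced} or the bounds on $\sigma_m$. Only polynomially many windows, scales and pairs of sets occur below. For large $k$, all of them satisfy
\begin{equation}\label{eq:compare}
\Big|\frac{T(A)}{\pi(A)}-\frac{T(A')}{\pi(A')}\Big|\le\frac{n^{o(1)}(W/\delta)^{1/2}}{\min\{\pi(A),\pi(A')\}} .
\end{equation}

\emph{Step 3: for large $k$, $\sigma_m\ge n^{0.8}$ for some $m\le2n$.} Suppose not, and put $W:=\lceil n^{0.98}\rceil$ and $\ell:=\lceil n^{0.02}\rceil$. On $[n,2n]$, the increasing sequence $Q_m$ can double only $O(\log n)$ times. So there is a window of length $W$ in $[n,2n]$ during which it does not double. Step 2 applies to this window, with some $\sigma\in[c,n^{0.8}]$.

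By \eqref{eq:arm}, the cells with $|i|\le2\ell$ have mass at least $n^{-0.03-o(1)}$, and adjacent ones satisfy \eqref{eq:compare} with $\delta=n^{-0.84}$. Summing \eqref{eq:compare} along the cells shows that the ratios $T(A_i)/\pi(A_i)$, $|i|\le2\ell$, differ by at most $n^{0.96+o(1)}=o(W)$.

If $T(|u|\ge\ell\sigma)<W/2$, one of these ratios is at least $W/2$, and then all of them are at least $W/4$. In either case $T(|u|\ge\ell\sigma)\ge n^{0.97-o(1)}$. By \eqref{eq:Q}, $Q_m$ increases by at least $n^{1.01-o(1)}\sigma^2$ in the window. This contradicts $Q_m\le Cn\sigma^2$.

\emph{Step 4: repeated doubling.} For a power of two $\sigma\in[n^{0.8}/2,2n^2]$, let $\tau(\sigma)$ be the first $m$ with $\sigma_m\ge\sigma$. By Step 1, $\tau(\sigma)\ge n^\zeta$ for large $k$. At the time $\tau=\tau(\sigma)$, equation \eqref{eq:Q} gives $\sigma^2\le U_\tau^2+(|U_\tau|+\sigma)^2/2$, and hence $|U_\tau|>\sigma/4$. We claim that, for large $k$ and all these $\sigma$,
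\begin{equation}\label{eq:doubling}
\tau=\tau(\sigma)\le3n\qquad\text{implies}\qquad\tau(2\sigma)\le\tau+W,\quad\text{where }W:=\lceil\tau^{0.79}\rceil .
\end{equation}

Put $b:=\sigma W^{-1.0005}$, so that $\rho\le b\le\sigma/4$. For $\tau\le m\le\tau+W$ we have $\sigma_m\ge\sigma/2$, because $Q_m$ increases. At each such time, the proposal lands in $\{|u|<b\}$ with probability at most $Cb/\sigma$. So the chain visits this set during $(\tau,\tau+W]$ with conditional probability at most $CW^{-0.0005}$. Since $W\ge n^{\zeta/2}$, these probabilities are summable over $\sigma$ and $k$. For large $k$, there is thus no such visit.

Suppose that \eqref{eq:doubling} fails. Then Step 2 applies to the window $(\tau,\tau+W]$. The sets $A:=\{x\in\mathsf X:b\le|u|<\sigma\}$ and $A_1$ have comparable masses. By \eqref{eq:arm}, they satisfy \eqref{eq:compare} with
\[
\delta=n^{-o(1)}(b/\sigma)^\beta\ge n^{-o(1)}W^{-0.9995}.
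\]
Therefore $T(A_1)\ge cT(A)-o(W)$. Since $T(A)+T(|u|\ge\sigma)=W$, it follows that $T(|u|\ge\sigma)\ge c_2W$ for a constant $c_2>0$.

Now let $\ell:=\lceil\tau^{0.11}\rceil$. For $1\le i\le2\ell$, the numbers $p_i:=\pi(A_i)/\pi(A_1)$ are comparable to $i^{-\beta}$, and adjacent cells satisfy \eqref{eq:compare} with $\delta=n^{-o(1)}$. The ratios $T(A_i)/p_i$ therefore differ by at most $n^{o(1)}\ell^2W^{1/2}=\tau^{0.615+o(1)}$. The same holds for the mirror images of these cells.

If $T(|u|\ge\ell\sigma)<c_2W/2$, then on one of the two sides some ratio is at least $cW\ell^{\beta-1}\ge\tau^{0.78}$. All the ratios on that side are then at least $cW\ell^{\beta-1}/2$, and we sum over $\ell\le i\le2\ell$. In either case $T(|u|\ge\ell\sigma)\ge cW$. By \eqref{eq:Q}, $Q_m$ increases by at least $c\tau^{1.01}\sigma^2$ in the window. This contradicts $Q_m\le8\tau\sigma^2$ and proves \eqref{eq:doubling}.

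\emph{Step 5: the chain stays away.} Start from Step 3 and apply \eqref{eq:doubling} $O(\log n)$ times. For large $k$, the power of two $\sigma\in[n^2,2n^2)$ has $\tau:=\tau(\sigma)\le3n$ and $|U_\tau|>n^2/4$. For $\tau\le m\le n^{1.1}$ we have $\sigma_m\ge n^2m^{-1/2}\ge n^{1.45}$. The conditional probability of a visit to $\{|u|\le\log n\}$ during this period is thus at most $Cn^{-0.35}\log n$, which is summable over $k$. For large $k$, the chain therefore spends at most $3n$ of its first $n^{1.1}$ steps in this set, and (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter-simple}]
Let $d\ge2$. On the support of $\pi$, the inequality $|u|>L_{k-1}$ implies $|y|_\infty\le1/k$. By \eqref{eq:sandwich}, for each $k\ge2$,
\[
S_m^{22}\le o(1)+4k^{-2}+4m^{-1}\#\{i\le m:|U_i|\le L_{k-1}\}\qquad\text{as }m\to\infty .
\]
So (a) implies (b), and by Theorem \ref{thm:counter} statement (a) fails almost surely. This proves (i).

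If $d=1$, then $\log\pi$ is uniformly continuous. By the theorem of Vihola \cite{vihola} quoted in the introduction, (a) holds almost surely. Hence (b) fails, which proves (ii).
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:density}}
\label{app:density}

An accepted proposal has a conditional density that vanishes where $\pi$ does. So the chain stays in $\mathsf X$ almost surely.

Suppose that the chain remains at a point $x$ from some time on. Then $k(x-M_k)$ is eventually constant, and $kS_k$ converges to a positive definite matrix. The conditional probability of proposing a point in the cone at $x$, and of accepting it, is then bounded away from zero. By the conditional Borel--Cantelli lemma, this event has probability zero. Thus the chain moves infinitely often. The first $d+1$ accepted proposals have a joint density, so they are affinely independent.

Choose $n_0$ so that, with probability close to one, at least $d+2$ moves occur by time $n_0$. Consider the event that the moves up to time $n_0$ occur exactly at given times $t_1<\dots<t_J$, where $J\ge d+2$. On this event, the vectors $V_i:=X_{t_i}-M_{t_i-1}$ have a joint density. From time $t_i$ until the next move, $X_k-M_{k-1}=\frac{t_i-1}{k-1}V_i$. Consequently
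\[
(X_{n_0}-M_{n_0},\,M_{n_0},\,S_{n_0})=\Big(cV_J,\ m+\sum_ib_iV_i,\ s+\sum_ia_iV_iV_i^T\Big),
\]
where $m$ and $s$ are deterministic and $a_i,b_i,c$ are positive constants.

This polynomial map has a surjective differential at the point where $V_i=e_i$ for $i\le d$ and $V_i=0$ for $i>d$. Indeed, variations of $V_1,\ldots,V_d$ produce every symmetric matrix in the third component, $V_{d+1}$ adjusts the second component, and $V_J$ adjusts the first. The differential is therefore surjective almost everywhere, and the map preserves absolute continuity.

Since $\pi(X_{n_0})>0$, the law of $(X_{n_0},\Gamma_{n_0})$ on the event of at least $d+2$ moves has a density $h$ with respect to $\pi(\ud x)\ud\gamma$. Let $\Omega_0$ be the part of this event where $h(X_{n_0},\Gamma_{n_0})$ and $|\Gamma_{n_0}|$ are below a large constant. \qed

\section{Proof of Lemma \ref{lem:complex}}
\label{app:complex}

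The Gaussian density $q_s$ extends holomorphically to the complex symmetric matrices $s$ with $\Re s>0$. For these matrices, define $P_s$ by \eqref{eq:kernel}. The next estimate combines the positivity of the Gaussian Metropolis operator \cite{baxendale} with a standard perturbation argument for sectorial forms \cite{kato}.

\begin{lemma}\label{lem:sector}
If $0<\eta\le1/4$, $\Re s>0$ and $\pm\Im s\le\eta\Re s$, then $\int|q_s|\le C$ and $\|P_s\|\le1+Ce^{-1/(12\eta)}$, where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
For an even integrable function $r$, put
\[
L_r\phi(x):=\int r(y-x)\alpha(x,y)[\phi(x)-\phi(y)]\ud y .
\]
Then $P_s=I-L_{q_s}$, and
\begin{equation}\label{eq:form}
\langle L_r\phi,\psi\rangle=\frac12\iint r(y-x)\min\{\pi(x),\pi(y)\}\,[\phi(x)-\phi(y)]\,\overline{[\psi(x)-\psi(y)]}\,\ud x\,\ud y .
\end{equation}
In particular $\|L_r\|\le2\int|r|$.

Let $q:=q_{\Re s}$ and $\mathcal E(\phi):=\langle L_q\phi,\phi\rangle$. The kernel $q(y-x)$ is positive definite, and so is $\min\{\pi(x),\pi(y)\}=\int_0^\infty\one\{\pi(x)>t\}\one\{\pi(y)>t\}\ud t$. Their product is then positive definite. Expanding the square in \eqref{eq:form} gives $0\le\mathcal E(\phi)\le\|\phi\|_2^2$.

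Choose linear coordinates $z$ in which $\theta^2s=I+i\operatorname{diag}(b_1,\ldots,b_d)$, where $|b_l|\le\eta$. Then $q_s=qe^h$, with
\[
h(z)=\frac12\sum_{l=1}^d\Big(\frac{ib_lz_l^2}{1+ib_l}-\log(1+ib_l)\Big),\qquad|h(z)|\le\frac\eta2(d+|z|^2).
\]
This gives $\int|q_s|\le C$. Write $q_s=q+r_1+r_2$, where $r_1$ is the restriction of $q_s-q$ to $\{\eta(d+|z|^2)\le1/3\}$. Then $|r_1|\le q/5$, and a Gaussian tail estimate gives $\int|r_2|\le Ce^{-1/(12\eta)}$.

For $L:=L_{q+r_1}$, formula \eqref{eq:form} yields
\[
\Re\langle L\phi,\phi\rangle\ge\tfrac45\mathcal E(\phi),\qquad|\langle L\phi,\psi\rangle|\le\tfrac65\mathcal E(\phi)^{1/2}\|\psi\|_2 .
\]
Hence $\|\phi-L\phi\|_2^2\le\|\phi\|_2^2-(\frac85-\frac{36}{25})\mathcal E(\phi)\le\|\phi\|_2^2$. Since $P_s=(I-L)-L_{r_2}$, the claim follows.
\end{proof}

We turn to Lemma \ref{lem:complex}. By monotone convergence, we may assume that $g$ is bounded. Denote the given initial parameter by $\gamma^0$, and note that $k<n\le4k$. Put $\eta:=1/(12j)$ and $\rho:=\eta\kappa/10$.

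The formula for $T_{i,x}$, read with transposes and without complex conjugation, defines a polynomial automorphism of $\mathbb C^D$. Its real Jacobian is $(1-1/i)^{2D}$. Let $\mathcal U_k\subset\mathbb C^D$ be the open ball of radius $\rho$ around $\gamma^0$, and define the open sets
\[
\mathcal U_i:=\bigcup_{x\in\R^d}T_{i,x}(\mathcal U_{i-1}),\qquad k<i\le n .
\]

Consider an orbit $(m_i,s_i)$ that starts in $\mathcal U_k$. Since $\Im m_i=(1-1/i)\Im m_{i-1}$, we have $|\Im m_i|\le\rho$. The increment $is_i-(i-1)s_{i-1}$ has real part $vv^T-bb^T$ and imaginary part $-(vb^T+bv^T)$, where $v$ is real and $b=\Im m_{i-1}$. Moreover,
\[
\eta(vv^T-bb^T)\mp(vb^T+bv^T)\ge-(\eta+\eta^{-1})bb^T\ge-2\rho^2\eta^{-1}I .
\]
There are at most $3k$ steps, and therefore
\[
i(\eta\Re s_i\pm\Im s_i)\ge k\big(\eta(\kappa-\rho)-\rho-6\rho^2/\eta\big)I>0 .
\]
Thus Lemma \ref{lem:sector} applies throughout each $\mathcal U_i$. It gives $\|P_s\|\le1+2^{-j}$ when $j$ is large enough.

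The function $w(\gamma):=(1+\tr s+m^Tm)^{-D-1}$ equals $(\tr\Lambda(\gamma))^{-D-1}$ for real $\gamma$. On $\mathcal U_n$, the bounds just obtained give $\Re(1+\tr s+m^Tm)\ge c(1+|\gamma|)$. So $w$ is bounded and holomorphic there, and $\int_{\mathcal U_n}|w|^2\le C$, with $C$ independent of $\gamma^0$ and $j$.

Define $u_n(x,\gamma):=g(x)w(\gamma)$ and, backwards in time,
\[
u_{i-1}(x,\gamma):=\int P_s(x,\ud y)\,u_i(y,T_{i,y}\gamma),\qquad\gamma\in\mathcal U_{i-1}.
\]
By induction and dominated convergence, each $u_i$ is bounded and holomorphic in $\gamma$. The function $u$ of the lemma is $u_k(\cdot,\gamma^0)$. The change of variables used in Lemma \ref{lem:fk}, now carried out in $\mathbb C^D$, gives
\[
\int_{\mathcal U_{i-1}}\|u_{i-1}(\cdot,\gamma)\|_2^2\,\ud\gamma\le(1+2^{-j})^2\Big(\frac i{i-1}\Big)^{2D}\int_{\mathcal U_i}\|u_i(\cdot,\gamma)\|_2^2\,\ud\gamma .
\]
The product of these factors over $k<i\le n$ is at most $e^44^{2D}$. Finally, the mean value inequality for the holomorphic functions $u_k(x,\cdot)$ on the ball $\mathcal U_k$ yields
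\[
\|u_k(\cdot,\gamma^0)\|_2^2\le\frac1{|\mathcal U_k|}\int_{\mathcal U_k}\|u_k(\cdot,\gamma)\|_2^2\,\ud\gamma\le C\rho^{-2D}\|g\|_2^2\le Cj^{2D}\|g\|_2^2 ,
\]
as required. \qed

\end{document}
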